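\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\d}{{\mathrm d}}
\newcommand\m{{\operatorname{m}}}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title[Algebraic values of a Mahler measure]{On algebraic values of the Mahler measure\\ of $k+X+1/X+Y+1/Y$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the exponential Mahler measure of $k+X+X^{-1}+Y+Y^{-1}$ is an
algebraic number of bounded degree and height at most~$H$ for no more than
$O((\log\log H)^{5/2})$ integers~$k$. The same bound holds for algebraic relations
between the Mahler measure and the periods of the associated elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}
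\label{s-intro}

This paper concerns the arithmetic nature of the numbers
\begin{equation*}
M(k):=e^{m(k)},\qquad
m(k):=\m\biggl(k+X+\frac1X+Y+\frac1Y\biggr),
\end{equation*}
where the logarithmic Mahler measure $\m(P)$ is the average of $\log|P|$ over
$|X|=|Y|=1$. For an integer $d\ge1$ and a real number $H\ge3$, let
$\mathcal E(d,H)$ be the set of integers $k\ge5$ for which $M(k)$, $m'(k)$ and
$m''(k)$ satisfy a non-trivial polynomial relation of total degree at most~$d$,
with integer coefficients of absolute value at most~$H$. We will prove that
\begin{equation}
\label{count}
\sum_{k\in\mathcal E(d,H)}\log k\ll d^{3/2}\bigl(\log(2d\log H)\bigr)^{5/2}.
\end{equation}
Here and below, all implied constants are absolute. The two derivatives are
normalized periods of the elliptic curve $E_k$ cut out by the polynomial. In terms of
the complete elliptic integrals of modulus $4/k$,
\begin{equation}
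\label{periods}
m'(k)=\frac{2K(4/k)}{\pi k},\qquad m''(k)=-\frac{2E(4/k)}{\pi(k^2-16)}.
\end{equation}
To appreciate the size of~\eqref{count}, take a large number~$N$. Then, for all but
$O(N^{1/2})$ integers~$k\ge5$, the three numbers satisfy no relation of degree at most
$N^{1/6}$ with coefficients bounded by $\exp\exp(N^{1/10})$.

Boyd~\cite{Bo}, following Deninger~\cite{De}, conjectured that $m(k)$ is a
rational multiple of $L'(E_k,0)$ for every integer $k\ne0,\pm4$. Rogers and Zudilin~\cite{RZ}
settled Deninger's original case $k=1$, in which the curve has conductor~$15$. Together
with Lal\'\i n's identities $m(5)=6m(1)$ and $m(16)=11m(1)$ \cite{La}, this evaluates $M(5)$
and $M(16)$; see~\cite{BZ} for further cases. Such formulas identify the Mahler
measures, but they do not tell us what kind of numbers they are. The exponential
Mahler measure of an integer polynomial in one variable is always algebraic, whereas
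$M(k)$ is expected to be transcendental. As far as we know, it has not been shown to
be irrational for a single integer $k\ge5$. We do not achieve this either:
\eqref{count} leaves open the possibility of algebraic values whose heights or
degrees grow very rapidly.

Counting the algebraic values of a transcendental function is a well-developed
subject, which goes back to Bombieri and Pila~\cite{BP}. For many special functions,
and for many solutions of differential equations, there are bounds by a power of
$\log H$ \cite{Ma}, \cite{Bi2}, \cite{BJS}, \cite{BNZ}. Bounds of the same shape for
algebraic relations between several values are the subject of~\cite{BHKS}. The bound
in~\eqref{count} is a power of $\log\log H$, so it is exponentially smaller.

We will obtain~\eqref{count} from a measure of simultaneous approximation. Let
$\mathcal A_k(d,H)$ be the set of complex roots of the non-zero polynomials of the form
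\begin{equation*}
P\bigl(Z_0,m'(k),m''(k)\bigr)\in\mathbb R[Z_0],
\end{equation*}
where $P\in\mathbb Z[Z_0,Z_1,Z_2]$ has total degree at most~$d$ and coefficients
bounded by~$H$. This set contains all algebraic numbers of degree at most~$d$ and naive
height at most~$H$. If $\mathcal K$ is a finite set of integers $k\ge5$, and
$S=\sum_{k\in\mathcal K}\log k$ exceeds a constant multiple of the right-hand side
of~\eqref{count}, then we will show that
\begin{equation}
\label{measure}
\max_{k\in\mathcal K}|M(k)-\alpha_k|>\exp\bigl(-S^{12}(\log H)^4\bigr)
\end{equation}
for every choice of $\alpha_k\in\mathcal A_k(d,H)$.

Our starting point is the modular parameterization of
Rodriguez-Villegas~\cite{RV}, in the product form given by Stienstra~\cite{St}:
\begin{equation}
\label{product intro}
\frac1{M(k)}=q\prod_{n=1}^\infty(1-q^{2n})^{2n\chi_{-4}(n)},
\end{equation}
where $k$ is a modular function of~$q$, and $\chi_{-4}$ is the non-principal character
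modulo~$4$. The use of auxiliary functions with integral $q$-expansions goes back to
the proof of the Mahler--Manin conjecture~\cite{BDGP}, and to the theorems of
Nesterenko~\cite{Ne} and Andr\'e~\cite{An}. Adding up the contributions of many
points is the idea behind the Schneider--Lang theorem.

Two further ideas are required. The first is to impose vanishing conditions
\emph{identically} in the periods~\eqref{periods}. Vanishing to order~$T$ then costs
about $T^3$ linear equations. In return, the degree of the auxiliary polynomial
in~$M(k)$ can be kept much smaller than~$T$, so that $H$ affects the final inequality
only through $\log T$.

This is affordable only if a zero of order $n\approx T^3$ at $q=0$ costs about $n^{1/3}$
in Jensen's inequality. The product~\eqref{product intro} grows like
$\exp(c(1-|q|)^{-2})$, and the usual estimate on a circle gives $n^{2/3}$. The second idea
is to abandon circles, and to work on the domain
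\begin{equation}
\label{domain}
\Omega_Q:=\{q:|q|<1,\ \text{and}\ |1-q^c|>1/Q\ \text{for all $c=1,2,\dots$}\},
\end{equation}
on which the cost drops to $n^{1/3}\log n$. This domain is modeled on the Farey dissection
of the circle method. The principle that one can profit from cutting the regions of
fastest growth out of the $q$-disc is taken from Calegari, Dimitrov and Tang~\cite{CDT}.

\section{A differential system and a multiplicity estimate}
\label{sec2}

For $k>4$ put $x=1/k$, so that
\begin{equation*}
m(k)=-\log x-\sum_{n=1}^\infty\binom{2n}{n}^2\frac{x^{2n}}{2n}.
\end{equation*}
Consider the derivation $\delta:=(1-16x^2)\,x\,\d/\d x$ and the three power series
\begin{equation*}
u:=\sum_{n=0}^\infty\binom{2n}n^2x^{2n}=\frac2\pi K(4x),\qquad
v:=\delta u,\qquad y:=\frac1{M(1/x)}=x+2x^3+\dotsb.
\end{equation*}
They are related to the derivatives of the Mahler measure by
\begin{equation}
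\label{derivatives}
m'(k)=\frac uk,\qquad m''(k)=-\frac u{k^2}-\frac v{k^2-16}.
\end{equation}
The hypergeometric equation for $u$ leads to the system
\begin{equation}
\label{system}
\begin{aligned}
\delta x&=x(1-16x^2),&\qquad \delta u&=v,\\
\delta v&=16x^2(1-16x^2)u,&\qquad \delta y&=(1-16x^2)uy.
\end{aligned}
\end{equation}
We will also regard $x,u,v,y$ as independent variables, in which case
\eqref{system} defines a derivation $\delta$ of $\mathbb Z[x,u,v,y]$. We write $\|A\|$ for
the sum of the absolute values of the coefficients of a polynomial~$A$.

The system has a modular parameterization. If
\begin{equation*}
\varphi:=\sum_{n\in\mathbb Z}q^{2n^2},\qquad \psi:=\sum_{n=0}^\infty q^{2n(n+1)},
\end{equation*}
then the substitution $x=q\psi^2/\varphi^2=q-4q^3+\dotsb$ gives
\begin{equation}
\label{modular}
u=\varphi^2,\qquad \delta=\frac q{u^2}\,\frac{\d}{\d q},\qquad
y=q\prod_{n=1}^\infty(1-q^{2n})^{2n\chi_{-4}(n)}.
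\end{equation}
The first two formulas are Jacobi's inversion formulas for the nome~$q^2$
\cite[Chap.~17]{Be3}. The third is \cite[Example~2]{RV} and
\cite[Example~$\sharp4$]{St}, with the variable of those papers replaced by~$q^2$.
Since $\varphi$ has no zeros in the unit disc, the four functions $x,u,v,y$ are
holomorphic for $|q|<1$, and their $q$-expansions have integer coefficients.
For a polynomial~$A$ we put
\begin{equation*}
f_A(q):=A\bigl(x(q),u(q),v(q),y(q)\bigr).
\end{equation*}

We need an upper bound for the order of $f_A$ at $q=0$, that is, at the point
\begin{equation*}
p:=(x,u,v,y)\big|_{q=0}=(0,1,0,0).
\end{equation*}
It depends on the following description of the invariant varieties through~$p$.

\begin{lemma}
\label{stable}
Let $\mathfrak p$ be a non-zero prime ideal of $\mathbb C[x,u,v,y]$, such that
$\delta\mathfrak p\subset\mathfrak p$ and all elements of $\mathfrak p$ vanish at~$p$.
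Then $xy\in\mathfrak p$.
\end{lemma}

\begin{proof}
If $\mathfrak p\cap\mathbb C[x]\ne0$, then $x\in\mathfrak p$. Assume therefore that
$\mathfrak p\cap\mathbb C[x]=0$, and put $\mathfrak q=\mathfrak p\cap\mathbb C[x,u,v]$.

Suppose that $\mathfrak q\ne0$. For all but finitely many $x_0$, the fiber of the zero set
of $\mathfrak q$ over $x=x_0$ is a proper algebraic subset of $\mathbb C^2$. Because
$\delta\mathfrak q\subset\mathfrak q$, this fiber is preserved by the monodromy
group of the linear system for $(u,v)$. That system is Legendre's equation for $K(4x)$.
Its monodromy group is conjugate to a subgroup of finite index in
$\mathrm{SL}_2(\mathbb Z)$, and hence is Zariski dense in $\mathrm{SL}_2(\mathbb C)$.
Consequently the fiber is contained in $\{(0,0)\}$. It follows that $\mathfrak q$ contains
the product of $u$ and a non-zero polynomial in~$x$, and so $u\in\mathfrak q$. This is
impossible, since $u=1$ at~$p$.

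Thus $\mathfrak q=0$. Choose an irreducible polynomial
$F=\sum_jF_j(x,u,v)y^j$ in~$\mathfrak p$; it has positive degree in~$y$. Taking resultants
with respect to~$y$ shows that $\mathfrak p=(F)$. Therefore $\delta F=GF$, and
$G\in\mathbb C[x,u,v]$ because $\delta$ does not increase degrees in~$y$. Comparing
coefficients, we obtain
\begin{equation*}
\delta F_j=\bigl(G-j(1-16x^2)u\bigr)F_j.
\end{equation*}
On $\mathbb C[x,u,v]$ the derivation $\delta$ does not increase the total degree in
$u$ and~$v$. Hence $G-j(1-16x^2)u\in\mathbb C[x]$ whenever $F_j\ne0$, and this can
happen for only one~$j$. Since $F$ is irreducible, it is a constant multiple of~$y$.
\end{proof}

\begin{proposition}
\label{multiplicity}
There is an absolute constant $c_0\ge1$ with the following property. If $D,T,L\ge1$,
and $A\ne0$ is a polynomial of degree at most $D$ in~$x$, at most $T$ in each of $u$
and~$v$, and at most $L$ in~$y$, then $f_A\ne0$ and
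\begin{equation*}
\ord_{q=0}f_A\le c_0DT^2L.
\end{equation*}
\end{proposition}

\begin{proof}
We use Binyamini's extension \cite[Theorem~1]{Bi1} of Nesterenko's multiplicity
estimate~\cite{Ne}, which reads as follows. Let $\xi$ be a polynomial vector field on
$\mathbb C^N$. Let $\gamma$ be a smooth analytic $\xi$-invariant curve through a point of
$(\mathbb C^*)^N$; the point may be singular for~$\xi$, but $\gamma$ is not contained in the
singular locus. Suppose that every proper $\xi$-invariant algebraic variety lies in the
zero set of a polynomial whose restriction to~$\gamma$ has order at most~$\chi$ at the point.
Then the restriction of a non-zero polynomial with Newton polytope~$\Delta$ has order at most
$N!\,(3+\chi)\operatorname{Vol}(\Delta+\Delta_0)$ there, where the polytope $\Delta_0$ depends
only on~$\xi$.

We take $\xi=\delta$, and $\gamma$ the curve $x\mapsto(x,u(x),v(x),y(x))$ through~$p$.
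A translation of the coordinates moves $p$ into $(\mathbb C^*)^4$, without changing
the partial degrees of~$A$. The irreducible components of a proper invariant variety are
invariant. By Lemma~\ref{stable}, the polynomial $xy$ vanishes on those which contain~$p$.
The remaining ones lie in the zero set of a polynomial which is non-zero at~$p$. Hence the
hypothesis holds with $\chi=2$. In particular, the Zariski closure of~$\gamma$, being
invariant, is the whole space, so that $f_A\ne0$. Finally,
$\operatorname{Vol}(\Delta+\Delta_0)\ll DT^2L$, and $q$ is a local parameter on~$\gamma$.
\end{proof}

\section{Growth of the infinite product}
\label{sec3}

In this section $Q\ge10$ is an integer, and $\Omega=\Omega_Q$ is the set defined
in~\eqref{domain}. It is open, because on each compact subset of the unit disc all but
finitely many of the conditions hold automatically. It contains the disc $|q|<9/10$.
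We will control both $\log|1/q|$ and $\log|y|$ on the boundary $\partial\Omega$ by means
of the single function
\begin{equation*}
G(q):=1+\sum_{c=1}^Q\frac1c\operatorname{Re}\frac{1+tq^c}{1-tq^c},
\qquad t:=1-\frac1Q.
\end{equation*}
This function is harmonic in the unit disc, it satisfies $G\ge1$, and $G(0)\ll\log Q$.

\begin{lemma}
\label{geometry}
The closure of $\Omega$ lies in the disc $|q|\le1-1/(128Q^2)$. For $q\in\partial\Omega$ we have
\begin{equation}
\label{two bounds}
\sum_{c=1}^Q\frac1{c\,|1-q^c|^2}\le4Q\,G(q)
\qquad\text{and}\qquad
\log\frac1{|q|}\le\frac{8G(q)}{Q^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|q|<1$, and that $|1-q^c|\ge1/Q$ for all $c\ge1$. Then
\begin{equation}
\label{separation}
|q^c-q^{c'}|=|q|^c\,|1-q^{c'-c}|\ge\frac1{2Q}
\qquad\text{if $0\le c<c'$ and $|q|^c\ge\frac12$}.
\end{equation}
The open discs of radius $1/(4Q)$ around the points $q^c$ with $|q|^c\ge1/2$ are therefore
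disjoint. They lie in a disc of radius~$2$, so there are at most $64Q^2$ of them. Hence
$|q|^{64Q^2}<1/2$, which implies the first assertion.

Now let $q\in\partial\Omega$. Then $|q|<1$, and $|1-q^c|\ge1/Q$ for all~$c$, with equality for
at least one~$c$. Since $|1-tq^c|\le|1-q^c|+1/Q\le2|1-q^c|$, we have
\begin{equation*}
\operatorname{Re}\frac{1+tq^c}{1-tq^c}=\frac{1-t^2|q|^{2c}}{|1-tq^c|^2}
\ge\frac1{4Q\,|1-q^c|^2},
\end{equation*}
and the first inequality in~\eqref{two bounds} follows. To prove the second, choose $c$ with
$|1-q^c|=1/Q$. Then $|q|^c\ge1-1/Q$, so that $\log(1/|q|)\le2/(cQ)$. If $c>Q$ we are
done, because $G\ge1$. If $c\le Q$, the first inequality gives $G(q)\ge Q/(4c)$, which is
again enough.
\end{proof}

\begin{lemma}
\label{growth}
For $q\in\partial\Omega$ we have
\begin{equation*}
\log\max\{1,|y(q)|\}\ll Q\,G(q)+Q\log Q.
\end{equation*}
\end{lemma}

\begin{proof}
Notice that
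\begin{equation*}
\sum_{n=1}^\infty n\chi_{-4}(n)z^n=\frac{z(1-z^2)}{(1+z^2)^2}=\frac{z(1-z^2)^3}{(1-z^4)^2}.
\end{equation*}
Expanding the logarithm of the product in~\eqref{modular}, and then putting $c=8j$, we find that
\begin{equation*}
\log|y|\le\biggl|\,\sum_{j=1}^\infty\frac2j\sum_{n=1}^\infty n\chi_{-4}(n)q^{2jn}\biggr|
\le16\sum_{j=1}^\infty\frac{|q|^{2j}}{j\,|1-q^{8j}|^2}
\le128\sum_{c=1}^\infty\frac{|q|^{c/4}}{c\,|1-q^c|^2}.
\end{equation*}
We split the last sum into three parts. The terms with $c\le Q$ contribute at most
$4Q\,G(q)$, by~\eqref{two bounds}. The terms with $|q|^c<1/2$ contribute at most
\begin{equation*}
4\sum_{c=1}^\infty\frac{|q|^{c/4}}c=4\log\frac1{1-|q|^{1/4}}\ll\log Q,
\end{equation*}
by the first assertion of Lemma~\ref{geometry}.

There remain the terms with $c>Q$ and $|q|^c\ge1/2$. Group them according to the
inequalities
\begin{equation*}
\frac{2^i}Q\le|1-q^c|<\frac{2^{i+1}}Q,\qquad 0\le i\le\log_2(2Q).
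\end{equation*}
By~\eqref{separation} the $i$th group has $O(4^i)$ members, and each member contributes at
most $Q/4^i$. The total is $O(Q\log Q)$.
\end{proof}

\begin{proposition}
\label{majorant}
Let $A\ne0$ be a polynomial with integer coefficients, of degree at most $D$ in each of
$x,u,v$ and at most $L\ge1$ in~$y$. Let $s=\ord_{q=0}f_A$, and let $n\ge\max\{s,L,2\}$. Then
\begin{equation*}
g(q):=q^{-s}u(q)^{3D}f_A(q)
\end{equation*}
is holomorphic in the unit disc, and $|g(0)|\ge1$. Furthermore, there are an integer $Q\ge10$
and a positive harmonic function $\Phi$ on the unit disc, such that $\log|g|\le\Phi$ on
$\partial\Omega_Q$ and
\begin{equation}
\label{Phi}
\Phi(0)\le\log\|A\|+O\bigl((D+L^{2/3}n^{1/3})\log n\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The number $g(0)$ is the first non-zero coefficient of $f_A$, and so it is a non-zero integer.

Each of the series $u=\varphi^2$, $xu=q\psi^2$ and $u^2v=q\,\d u/\d q$ is bounded in
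absolute value by $8(1-|q|)^{-3}$. For $0\le a,b,c\le D$ the function
\begin{equation*}
u^{3D}x^au^bv^c=(xu)^a(u^2v)^cu^{3D+b-a-2c}
\end{equation*}
is a product of at most $4D$ of these series. By Lemma~\ref{geometry}, it is bounded on
$\partial\Omega_Q$ by $(256Q^2)^{12D}$. In view of Lemmas~\ref{geometry} and~\ref{growth}, we may take
\begin{equation*}
\Phi:=\log\|A\|+12D\log(256Q^2)+c_1LQ\,(G+\log Q)+\frac{8n}{Q^2}\,G,
\end{equation*}
with an absolute constant $c_1>0$. Then
\begin{equation*}
\Phi(0)\le\log\|A\|+O\bigl((D+LQ+n/Q^2)\log Q\bigr),
\end{equation*}
and the choice $Q=\lceil10(n/L)^{1/3}\rceil$ gives~\eqref{Phi}.
\end{proof}

\section{An auxiliary polynomial}
\label{sec4}

Fix an absolute constant $k_0\ge100$, so large that
\begin{equation}
\label{near zero}
\biggl|\frac{\d x}{\d q}-1\biggr|\le\frac12,\quad |u-1|\le\frac12,\quad
|x|,|v|,|y|\le1\qquad\text{for $|q|\le\frac4{k_0}$}.
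\end{equation}
For each integer $k\ge k_0$ there is then a real number $q_k$ with $x(q_k)=1/k$, such that
\begin{equation}
\label{qk}
\frac1{2k}\le q_k\le\frac2k,\qquad\text{and}\qquad
|q_k-q_{k'}|\ge\frac1{2kk'}\quad\text{for $k\ne k'$}.
\end{equation}
Write $u_k=u(q_k)$, $v_k=v(q_k)$ and $y_k=y(q_k)=1/M(k)$.

From now until the statement of the main theorem, we fix $d$ and $H$, a non-empty set
$\mathcal K$ of $r$ integers $k\ge k_0$, and numbers $\alpha_k\in\mathcal A_k(d,H)$ such that
\begin{equation}
\label{close}
|M(k)-\alpha_k|\le\varepsilon:=\exp\bigl(-S^{12}(\log H)^4\bigr)
\qquad\text{for all $k\in\mathcal K$},
\end{equation}
where $S=\sum_{k\in\mathcal K}\log k$. Put $\ell:=\log(dS\log H)\ge1$. We also assume that
\begin{equation}
\label{large}
S\ge\kappa^4d^{3/2}\ell^{5/2},
\end{equation}
where $\kappa\ge30$. Our goal is to reach a contradiction when $\kappa$ is a sufficiently large
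absolute constant. None of the implied constants depends on~$\kappa$.

Since $M(k)\ge k-4$, the numbers $\beta_k:=1/\alpha_k$ satisfy $|\beta_k|\le1$ and
$|y_k-\beta_k|\le\varepsilon$. We choose the parameters
\begin{equation}
\label{parameters}
L:=\lceil\kappa^2d\ell\rceil,\qquad
T:=L\,\lceil\log H+5dS\rceil,\qquad
D:=\biggl\lceil\frac{TS}{\kappa\ell}\biggr\rceil.
\end{equation}
We have $r\le S$, and \eqref{large} gives $\kappa\ell\le S$. It follows that
\begin{equation}
\label{sizes}
dL\le T\le D,\qquad \kappa dTS\le DL\ll\kappa dTS,\qquad \log D\ll\ell.
\end{equation}

The first step is to express vanishing at the point $(u_k,v_k,\beta_k)$ by
linear equations with integer coefficients.

\begin{lemma}
\label{division}
Let $k\in\mathcal K$, and let $\mathcal B$ be the group of polynomials in $\mathbb Z[u,v,y]$ of
total degree at most $3T$ in $u,v$ and of degree at most $L$ in~$y$. There are at most $15dT^2$
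linear forms $\lambda\colon\mathcal B\to\mathbb Z$, each satisfying
$|\lambda(B)|\le e^{2T}\|B\|$, whose simultaneous vanishing at $B$ implies that
$B(u_k,v_k,\beta_k)=0$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial which exhibits $\alpha_k$ as an element of $\mathcal A_k(d,H)$, and put
\begin{equation*}
R(u,v,y):=\bigl(k^2(k^2-16)\bigr)^d\,y^d\,
P\biggl(\frac1y,\,\frac uk,\,-\frac u{k^2}-\frac v{k^2-16}\biggr)=\sum_{j=0}^dR_j(u,v)y^j.
\end{equation*}
The $R_j$ have integer coefficients and total degree at most~$d$, and
\begin{equation*}
\|R\|\le(d+1)^3Hk^{4d}\le Hk^{5d}\le e^{T/L}.
\end{equation*}
By~\eqref{derivatives}, the polynomial $R(u_k,v_k,y)$ is non-zero and has the root~$\beta_k$.
Delete from $R$ every term with $R_j(u_k,v_k)=0$. All of these properties are preserved.
If $\nu$ is the new degree in~$y$, then $1\le\nu\le d$ and $R_\nu(u_k,v_k)\ne0$.

Given $B\in\mathcal B$, perform the following operation successively for $j=L,L-1,\dots,\nu$:
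replace $B$ by $R_\nu B-B_jy^{j-\nu}R$, where $B_j$ is the current coefficient of $y^j$ in~$B$.
Each step is linear in~$B$, and removes the term in~$y^j$. It raises the total degree in $u,v$ by
at most~$d$, and multiplies $\|B\|$ by at most $2\|R\|$. There are at most $L$ steps, so the final
polynomial $B^\flat$ satisfies
\begin{equation*}
B^\flat\equiv R_\nu^{L-\nu+1}B\pmod R,\qquad \|B^\flat\|\le(2\|R\|)^L\|B\|\le e^{2T}\|B\|.
\end{equation*}
It has degree less than $d$ in~$y$, and total degree at most $3T+dL\le4T$ in $u,v$. Therefore it
has at most $d(4T+1)(2T+1)\le15dT^2$ coefficients. These coefficients are the required linear forms.
\end{proof}

\begin{proposition}
\label{auxiliary}
There is a non-zero $A\in\mathbb Z[x,u,v,y]$, of degree at most $D$ in~$x$, at most $T$ in each of
$u$ and~$v$, and at most $L$ in~$y$, such that
\begin{equation}
\label{vanishing}
(\delta^tA)(1/k,u_k,v_k,\beta_k)=0\qquad\text{for $k\in\mathcal K$ and $0\le t<T$},
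\end{equation}
and $\log\|A\|\ll TS/\kappa$.
\end{proposition}

\begin{proof}
Let $A$ be any integer polynomial with these degrees, and let $t<T$. By~\eqref{system}, one
application of $\delta$ raises the total degree and the degree in~$x$ by at most~$4$. It raises the
total degree in $u,v$ by at most~$1$, and it does not raise the degree in~$y$. Moreover
$\|\delta F\|\le272\deg(F)\|F\|$. All the total degrees which occur are at most
$D+6T+L\le8D$, so
\begin{equation}
\label{length}
\|\delta^tA\|\le(2176D)^T\|A\|.
\end{equation}
The polynomial $k^{5D}(\delta^tA)(1/k,u,v,y)$ belongs to~$\mathcal B$. By Lemma~\ref{division},
the conditions~\eqref{vanishing} for a given~$k$ follow from at most $15dT^3$ homogeneous
linear equations over~$\mathbb Z$ in the coefficients of~$A$. In each of them, the absolute
values of the coefficients add up to at most $\exp O(D\log k+T\ell)$.

We apply Siegel's lemma in the following form. Consider $J$ homogeneous equations
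over~$\mathbb Z$ in $N>J$ unknowns, and suppose that the absolute values of the coefficients in the
$i$th equation add up to at most $C_i\ge1$. Then there is a non-zero integer solution bounded by
$(C_1\dotsb C_J)^{1/(N-J)}$. Indeed, the $(Z+1)^N$ integer points of $[0,Z]^N$ have at most
$C_1\dotsb C_J(Z+1)^J$ images, and two of the images coincide when $Z$ is the integer part of
this bound.

In our case $J\le15rdT^3$, while $N\ge DT^2L\ge\kappa dST^3\ge2J$ by~\eqref{sizes}. Since
$\log N\ll\ell$, we obtain a solution with
\begin{equation*}
\log\|A\|\ll\ell+\frac{dT^3}{DT^2L}\,(DS+rT\ell)
\le\ell+\frac{TS}{\kappa^2}+\frac{T\ell}\kappa\ll\frac{TS}\kappa.
\qedhere
\end{equation*}
\end{proof}

\section{Simultaneous approximation of the Mahler measures}
\label{sec5}

Let $A$ be the polynomial from Proposition~\ref{auxiliary}, and put $n:=c_0DT^2L$. Then
\begin{equation}
\label{n}
\max\{D,TS\}\le n\ll\kappa dST^3,\qquad \log n\ll\ell,
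\end{equation}
and $s=\ord_{q=0}f_A\le n$ by Proposition~\ref{multiplicity}. Let $g$, $Q$ and $\Phi$ be as in
Proposition~\ref{majorant}. By~\eqref{parameters} we have $D\ell\ll TS/\kappa$. Hypothesis
\eqref{large} was chosen so that
\begin{equation*}
L^{2/3}n^{1/3}\ell\ll\kappa^{5/3}d\,\ell^{5/3}S^{1/3}T\le\frac{TS}\kappa.
\end{equation*}
Thus \eqref{Phi} reduces to
\begin{equation}
\label{upper}
\Phi(0)\ll\frac{TS}\kappa.
\end{equation}

If $\alpha_k$ were equal to $M(k)$, then $g$ would vanish to order at least~$T$ at~$q_k$. The
following lemma is a substitute for this in the approximate situation~\eqref{close}. Put
\begin{equation*}
\Pi(q):=\prod_{k\in\mathcal K}(q-q_k)^{T-1}.
\end{equation*}

\begin{lemma}
\label{circles}
If $\kappa$ is large enough, there is a radius $\rho>0$ such that $\rho\le q_k/2$ and
\begin{equation*}
0\ne\Pi(q),\quad |g(q)|\le|\Pi(q)|\qquad\text{for $|q-q_k|=\rho$},
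\end{equation*}
for every $k\in\mathcal K$.
\end{lemma}

\begin{proof}
We take $\rho=\exp(-c_2nS)$, where $c_2$ is a large absolute constant, independent of~$\kappa$.
Since $\log k\le S$, we may assume that $\rho\le1/(4kk')$ for all $k,k'\in\mathcal K$.
In particular, $\rho\le q_k/2$ and $9k\rho\le1/16$. We have
$T\ll\kappa^2d^2\ell S\log H$, so \eqref{n} and~\eqref{large} give
\begin{equation*}
nST\ll\kappa dS^2T^4\ll\kappa^9d^9\ell^4S^6(\log H)^4\le\kappa^{-15}S^{12}(\log H)^4.
\end{equation*}
Hence $\varepsilon\le\rho^T$, once $\kappa$ is large in terms of~$c_2$.

Fix $k\in\mathcal K$, and let $q(\sigma)$ be the solution of $\d q/\d\sigma=q/u^2$ with $q(0)=q_k$.
By~\eqref{near zero}, this solution is holomorphic for $|\sigma|\le1/8$, where it satisfies
$|q(\sigma)|\le e^{1/2}q_k<4/k_0$. By~\eqref{modular} we have $\delta=\d/\d\sigma$, and therefore
\begin{equation*}
f_A\bigl(q(\sigma)\bigr)=\sum_{t=0}^\infty(\delta^tA)(1/k,u_k,v_k,y_k)\,\frac{\sigma^t}{t!}.
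\end{equation*}
For $t<T$ we compare the coefficients with~\eqref{vanishing}. Using~\eqref{length}, we get
\begin{equation*}
\bigl|(\delta^tA)(1/k,u_k,v_k,y_k)\bigr|\le L\,2^{3T}\|\delta^tA\|\,\varepsilon\le e^{O(TS)}\rho^T.
\end{equation*}
The whole series is bounded by $2^T\|A\|$ for $|\sigma|\le1/8$. By Cauchy's inequalities, the terms
with $t\ge T$ add up to at most $2\|A\|(16|\sigma|)^T$ when $|\sigma|\le1/16$.

A point $q$ with $|q-q_k|=\rho$ equals $q(\sigma)$ for
$\sigma=\int_{q_k}^qu(\zeta)^2\,\d\zeta/\zeta$. Along the segment of integration
$|\zeta|\ge1/(4k)$ and $|u|\le3/2$, so that $|\sigma|\le9k\rho$. At such a point we conclude that
$|f_A(q)|\le e^{O(TS)}\rho^T$, and then
\begin{equation*}
|g(q)|\le(4k)^s\,2^{3D}\,|f_A(q)|\le e^{O(nS)}\rho^T.
\end{equation*}
On the other hand, \eqref{qk} shows that $|q-q_{k'}|\ge1/(4kk')$ for $k'\ne k$. Consequently
\begin{equation*}
|\Pi(q)|\ge\rho^{T-1}e^{-O(TS^2)}\ge\rho^{T-1}e^{-O(nS)}.
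\end{equation*}
The implied constants do not depend on~$c_2$, so $|g(q)/\Pi(q)|\le e^{O(nS)}\rho\le1$ if $c_2$ is
large enough.
\end{proof}

Now remove from $\Omega_Q$ the closed discs $|q-q_k|\le\rho$, for $k\in\mathcal K$. What is left is a
bounded open set which contains~$0$. The function $\log|g/\Pi|-\Phi$ is subharmonic on a
neighborhood of its closure. On the small circles this function is negative, by
Lemma~\ref{circles}. On $\partial\Omega_Q$ we have $|q-q_k|\ge4/5$, so there it is at most
$r(T-1)\log(5/4)$, by Proposition~\ref{majorant}. The maximum principle gives the same bound
at $q=0$. Since $|g(0)|\ge1$ and $q_k\le2/k$, we deduce that
\begin{equation}
\label{lower}
\Phi(0)\ge(T-1)\sum_{k\in\mathcal K}\log\frac{2k}5\ge\frac{TS}4.
\end{equation}
For a sufficiently large absolute constant~$\kappa$, the inequalities \eqref{upper}
and~\eqref{lower} contradict each other. With this value of~$\kappa$, the assumptions
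\eqref{close} and~\eqref{large} are incompatible.

It remains to simplify the hypotheses. Put $\Lambda=\log(2d\log H)$, and write
$S=\theta d^{3/2}\Lambda^{5/2}$. If $\theta\ge3$, then $\ell\ll\Lambda\log\theta$, and so
\begin{equation*}
\frac S{d^{3/2}\ell^{5/2}}\gg\frac\theta{(\log\theta)^{5/2}}.
\end{equation*}
Thus \eqref{large} holds as soon as $\theta$ exceeds an absolute constant. The restriction
$k\ge k_0$ is also harmless. Deleting the smaller integers from~$\mathcal K$ decreases $S$ by a
bounded amount, and \eqref{measure} for the smaller set implies \eqref{measure} for the original
one. We have proved the following result.

\begin{maintheorem}
There is an absolute constant $C$ with the following property. Let $d\ge1$ be an integer,
let $H\ge3$, and let $\mathcal K$ be a finite set of integers $k\ge5$ such that
\begin{equation*}
S:=\sum_{k\in\mathcal K}\log k\ge C\,d^{3/2}\bigl(\log(2d\log H)\bigr)^{5/2}.
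\end{equation*}
Then, for every choice of numbers $\alpha_k\in\mathcal A_k(d,H)$,
\begin{equation*}
\max_{k\in\mathcal K}|M(k)-\alpha_k|>\exp\bigl(-S^{12}(\log H)^4\bigr).
\end{equation*}
\end{maintheorem}

\begin{corollary}
The set $\mathcal E(d,H)$ is finite, and it satisfies~\eqref{count}. In particular, for fixed~$d$ and
large~$H$, there are at most $O_d((\log\log H)^{5/2})$ integers $k$ for which $M(k)$ is algebraic
of degree at most~$d$ and naive height at most~$H$.
\end{corollary}

\begin{proof}
Chudnovsky's theorem \cite[Chap.~7]{Ch} states that $K(z)/\pi$ and $E(z)/\pi$ are algebraically
independent for every algebraic $z\in(0,1)$. By~\eqref{periods}, the same is true of $m'(k)$
and~$m''(k)$. Hence a non-zero integer polynomial $P(Z_0,Z_1,Z_2)$ remains non-zero when these two
numbers are substituted for $Z_1$ and~$Z_2$. It follows that $M(k)\in\mathcal A_k(d,H)$ for every
$k\in\mathcal E(d,H)$. Taking $\alpha_k=M(k)$, we see that no finite subset of $\mathcal E(d,H)$
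satisfies the hypothesis of the main theorem. For the last assertion, note also that $M(-k)=M(k)$.
\end{proof}

\section{Conclusion}

The main question left open is whether $H$ can be removed from~\eqref{count}. That would
show that $M(k)$ is irrational for all but finitely many integers~$k$. In our argument the
height forces $T\ge\log H$, and it does damage only through the factor~$\ell$. This factor comes
from the growth of the theta functions, from the factorials hidden in~\eqref{length}, and from the
harmonic sum~$G(0)$. We do not know how to avoid any of the three.

There is a good reason why several points are needed. Landen's transformation takes the
modulus $4/5$ to $1/4$. If $q_5\in(0,1)$ is the point where $x=1/5$, then $x(q_5^2)=1/16$, and
Lal\'\i n's identities~\cite{La} become
\begin{equation*}
\frac{y(q_5)^{11}}{y(q_5^2)^6}=1.
\end{equation*}
The function $y(q)^{11}/y(q^2)^6$ is an infinite product of the same type as~$y(q)$, and yet it takes
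an algebraic value at a point where $x$ is rational. A proof that $M(5)$ is transcendental would
have to distinguish between these two products. Thus the identities at conductor~$15$,
which led to the evaluation of $m(5)$, also stand in the way of a transcendence theorem
for all such products.

Finally, Stienstra~\cite{St} lists three more families of elliptic curves whose Mahler measures
are given by products $q\prod(1-q^n)^{nb_n}$, with $b_n$ odd and periodic. The proof of
Lemma~\ref{growth} uses nothing about the exponents beyond the periodicity of~$b_n$, and we expect
the main theorem to carry over to these families. Families without a modular parameterization
seem to call for a different idea, because our argument depends on having integral expansions
which converge in the whole unit disc.

\end{document}
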